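\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsmath}
\usepackage{latexsym}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\demo}{\noindent {\it Proof. }}

\title{A short proof that free-by-cyclic groups have solvable conjugacy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bogopolski, Martino, Maslakova and Ventura solved the conjugacy problem in [finitely generated free]-by-cyclic groups
using two difficult algorithms, one for orbits of free group automorphisms and one for their fixed subgroups. We give a
short proof that assumes neither. Orbits are decided by linear algebra in a truncated Magnus ring. Twisted conjugacy is
then decided by following a walk in a tree, for which we need only the existence of relative train track maps. The
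algorithm is uniform in the group, and the method also computes fixed subgroups.
\end{abstract}

\section{Introduction}

Let $F$ be a free group with basis $x_1,\ldots,x_n$. A group $G$ is \emph{[f.g.\,free]-by-cyclic} if it contains such
an $F$ as a normal subgroup with cyclic quotient. Writing automorphisms of $F$ on the right, we have
$$
G=\langle x_1,\ldots,x_n,t \;:\; t^{-1}x_it=x_i\phi,\ t^m=h\rangle
$$
for some $\phi\in Aut(F)$ and $h\in F$. Here $m=|G/F|$, and the last relation is omitted if $m$ is infinite. The
purpose of this note is to give a short proof of the following theorem.

\begin{thm}[Bogopolski, Martino, Maslakova, Ventura, \cite{BMMV}]\label{main}
There is an algorithm which, given a [f.g.\,free]-by-cyclic group presented as above and two of its elements, decides
whether they are conjugate, and finds a conjugating element if they are.
\end{thm}

The original proof is a brief deduction from two deep results. One is Brinkmann's algorithm for orbits \cite{Br}, which
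requires algorithmic refinements of relative train track maps. The other is an algorithm for fixed subgroups, which
goes back to Maslakova \cite{Mas} and was fully established by Bogopolski and Maslakova \cite{BM}, and again by Feighn
and Handel \cite{FH} using completely split train tracks.

We know of two other proofs. One combines the quadratic isoperimetric inequality of Bridson and Groves \cite{BG} with
work of Ol'shanskii and Sapir \cite{OS}. The other goes through conjugacy separability, which Dahmani, Hughes,
Kudlinska and Touikan \cite{DHKT} prove using relative hyperbolicity, Dehn filling and cubulation.

We use none of these results. The only substantial theorem we quote is the existence of relative train track maps, in
the original form due to Bestvina and Handel \cite{BH}; it is stated below as Theorem~\ref{rtt}. We begin by proving
Brinkmann's theorem without any train tracks.

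\begin{thm}[Brinkmann, \cite{Br}]\label{orbit}
Given $\phi\in Aut(F)$ and $u,v\in F$, one can decide whether $u\phi^k$ is conjugate to $v$ for some $k\geq 0$.
\end{thm}

Write $u\sim_\phi v$ if $(g\phi)^{-1}ug=v$ for some $g\in F$. This relation is called \emph{twisted conjugacy}. Our
second step is a direct proof of the following.

\begin{thm}[\cite{BMMV}]\label{tcp}
Given $\phi\in Aut(F)$ and $u,v\in F$, one can decide whether $u\sim_\phi v$.
\end{thm}

Theorem~\ref{main} follows quickly from these two statements. Fixed subgroups play no part in the argument, but a few
more lines recover them too.

\begin{thm}[\cite{Mas}, \cite{BM}]\label{fix}
Given $\phi\in Aut(F)$, one can compute a finite generating set for $\Fix\phi=\{g\in F: g\phi=g\}$.
\end{thm}

Some remarks on the origin of the ideas are in order.

The deduction of Theorem~\ref{main} from Theorems~\ref{orbit} and~\ref{tcp} is that of \cite{BMMV}. We have not found
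our proof of Theorem~\ref{orbit} in the literature, although its ingredients are classical: the Magnus expansion,
Minkowski's argument modulo $3$, and an easy case of the matrix orbit problem of Kannan and Lipton \cite{KL}. Nilpotent
quotients were used by Staecker \cite{St} as a partial test for twisted conjugacy.

The closest predecessor of our proof of Theorem~\ref{tcp} is \cite{BM}. The walk we follow is the flow on the graph of
Goldstein and Turner \cite{GT}, which was also studied in \cite{CL} and \cite{Tu}. From \cite{BM} comes the plan of
locating a good vertex on each flow line and then appealing to Theorem~\ref{orbit}, and our three kinds of anchor are
modelled on the three kinds of perfect vertex there. The alternative between long legal segments and periodic pieces
goes back to \cite[Section 4.2]{BFH}.

The saving over \cite{BM} is that we only have to \emph{recognize} an anchor when we meet one. Its existence can
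therefore be proved by a non-effective argument about one infinite ray. We never list Nielsen paths, estimate how long
cancellation lasts, or improve the train track map. In exchange our algorithm runs two searches in parallel, which
\cite{BM} deliberately avoids, and we give no estimate for its running time.

We end the introduction by recording a textbook fact, \cite[Proposition I.4.8]{LS}.

\begin{lem}\label{psep}
For every prime $p$, two non-conjugate elements of $F$ have non-conjugate images in some finite $p$-group quotient of
$F$.
\end{lem}

\section{The conjugacy problem and the orbit problem}

Each element of $G$ has a unique, computable expression $t^ru$ with $u\in F$, where we require $0\leq r<m$ if $m$ is
finite. Conjugate elements have the same exponent $r$.

\bigskip

\noindent \emph{Proof of Theorem~\ref{main}, assuming Theorems~\ref{orbit} and~\ref{tcp}.} Let $t^ru$ and $t^rv$ be
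given. If $r=0$, they are conjugate exactly when $u\phi^k$ is conjugate to $v$ in $F$ for some $k\in\Z$. Apply
Theorem~\ref{orbit} to $\phi$ and to $\phi^{-1}$.

If $r\neq 0$, every element of $G$ can be written as $(t^ru)^jt^kg$ with $j\in\Z$, $0\leq k<|r|$ and $g\in F$.
Conjugation by this element takes $t^ru$ to $t^r(g\phi^r)^{-1}(u\phi^k)g$. So we must decide whether
$u\phi^k\sim_{\phi^r}v$ for one of $|r|$ values of $k$, and Theorem~\ref{tcp} does this. In both cases, once a
conjugating element is known to exist, it can be found by enumeration. $\Box$

\bigskip

\noindent \emph{Proof of Theorem~\ref{orbit}.} Some computable power $\phi^N$ acts trivially on $H_1(F;\Z/3)$. By
treating the elements $u\phi^j$, $0\leq j<N$, one at a time, we may assume that $\phi$ itself acts trivially. If $u\phi$
is conjugate to $u$, it suffices to compare $u$ with $v$. Assume it is not.

For $c\geq 1$, let $A_c$ be the ring of integer polynomials in non-commuting variables $X_1,\ldots,X_n$, modulo the
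monomials of degree greater than $c$. The rule $\mu(x_i)=1+X_i$ defines a homomorphism $\mu$ from $F$ to the units of
$A_c$. The substitution $X_i\mapsto\mu(x_i\phi)-1$ defines a ring endomorphism of $A_c$ that takes $\mu(w)$ to
$\mu(w\phi)$ for all $w\in F$. Let $V_c$ be the quotient of the additive group of $A_c$ by the span of the elements
$\alpha\beta-\beta\alpha$. It is free abelian, with basis the monomials up to cyclic permutation. The image
$[w]\in V_c$ of $\mu(w)$ depends only on the conjugacy class of $w$, and the substitution induces an integer matrix $M$
with $[w\phi]=M[w]$.

We claim that $M[u]\neq[u]$ for large $c$. Choose a finite $2$-group quotient $Q$ of $F$ in which $u$ and $u\phi$ are
not conjugate. The augmentation ideal of $\mathbb{F}_2[Q]$ is nilpotent, so for large $c$ there is a ring homomorphism
$A_c\to\mathbb{F}_2[Q]$ taking each $\mu(w)$ to the image of $w$. Summing coefficients over the conjugacy class of the
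image of $u$ gives a map $V_c\to\mathbb{F}_2$ that separates $[u]$ from $[u\phi]$. This proves the claim, and we find
such a $c$ by trial.

The linear part of $\mu(x_i\phi)-1$ is congruent to $X_i$ modulo $3$. Hence, when the basis is ordered by degree, $M$
is block triangular and its diagonal blocks are congruent to the identity modulo $3$. Each eigenvalue is therefore of
the form $\theta=1+3\eta$ with $\eta$ an algebraic integer; in particular $\theta\neq0$. If $\theta$ is a root of
unity, then all conjugates of $\eta$ have modulus at most $2/3$, so $\eta=0$. By Kronecker's theorem, a non-zero
algebraic integer that is not a root of unity has a conjugate of modulus greater than $1$. So this holds for every
eigenvalue $\theta\neq1$.

Compute the monic $p\in\Q[Y]$ of least degree with $p(M)[u]=0$, and look for $q\in\Q[Y]$ with $[v]=q(M)[u]$. If there
is no such $q$, the answer is no. Otherwise, whenever $u\phi^k$ is conjugate to $v$, we have
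$$
Y^k\equiv q \pmod p.
$$
If $p$ has a root other than $1$, then it has a root $\theta$ with $|\theta|>1$, and the equation $\theta^k=q(\theta)$
gives a computable bound on $k$. If not, then $p=(Y-1)^e$, with $e\geq2$ because $M[u]\neq[u]$, and differentiation
gives $k=q'(1)$. Only finitely many values of $k$ remain, and we test them in $F$. $\Box$

\bigskip

We shall need a version for graphs. A \emph{path} will always be a reduced edge path, possibly a single vertex. Let $f$
be a homotopy equivalence of a finite connected graph $\Gamma$ that sends vertices to vertices and edges to non-trivial
paths. For a path $\sigma$, write $f_\#\sigma$ for the reduction of $f(\sigma)$.

\begin{lem}\label{paths}
Given paths $\sigma,\tau$ in $\Gamma$, one can decide whether $f^k_\#\sigma=\tau$ for some $k\geq0$.
\end{lem}

\demo The endpoints of $\sigma$ are eventually periodic under $f$. Check the first few values of $k$ directly, and
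divide the others into residue classes. Replacing $\sigma$ by an iterate and $f$ by a power, we may thus assume that
$f$ fixes both endpoints of $\sigma$. We may also assume that $\tau$ has the same endpoints. Attach a new edge $Z$ from
the end of $\sigma$ to its start, and extend $f$ by the identity on $Z$. The extension is a homotopy equivalence, and
$f^k_\#\sigma=\tau$ exactly when the loops $f^k(\sigma Z)$ and $\tau Z$ are freely homotopic. Now use
Theorem~\ref{orbit}. $\Box$

\section{The twisted conjugacy problem}

Let $f\colon\Gamma\to\Gamma$, as above, represent the outer class of $\phi$. We take $f$ to be the relative train track
map of Theorem~\ref{rtt}, but this matters only for Proposition~\ref{escape}. The group $F$ acts on the left on the
universal cover $T$ of $\Gamma$. Give the edges of $T$ length $1$, write $d$ for the distance and $[y,z]$ for the path
from $y$ to $z$, and put $a_\#[y,z]=[ay,az]$ for each lift $a\colon T\to T$ of $f$.

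The first lemma is Cooper's bounded cancellation \cite{Co}.

\begin{lem}\label{bcc}
One can compute an integer $C\geq1$ such that, for every lift $a$, all vertices $y,z$ and all $w\in[y,z]$,
$$
d(ay,az)\leq C\,d(y,z)\qquad\mbox{and}\qquad d(aw,[ay,az])\leq C.
$$
\end{lem}

\demo A homotopy inverse of $f$ has a lift $a'$ such that $a'a$ commutes with $F$, and so moves points by a computably
bounded amount. This gives an integer $D\geq1$ bounding the distance between any two points with the same image under
$a$. The same $D$ serves for all lifts. The point of $[ay,az]$ nearest to $aw$ is the image of a point of $[y,w]$ and
also of a point of $[w,z]$. These two points are within $D$ of each other, hence of $w$. So we can take $C$ to be $D$
times the largest length of the image of an edge. $\Box$

\bigskip

Fix a lift $a$. The \emph{state} $\sigma_a(y)$ of a vertex $y$ is the projection of $[y,ay]$ to $\Gamma$, and
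$\delta(y)=d(y,ay)$ is its length. The values of $\delta$ at adjacent vertices differ by at most $C+1$. Two lifts of
$f$ that agree at a point are equal, so for any lift $b$,
\begin{equation}\label{states}
\sigma_a(y)=\sigma_b(z)\iff gz=y \mbox{ and } g^{-1}ag=b \mbox{ for some } g\in F.
\end{equation}

If $ay\neq y$, we say that $y$ \emph{points to} its neighbour on $[y,ay]$. The \emph{walk} from $y$ is the sequence of
vertices obtained by following these pointers. By (\ref{states}), the state of $y$ determines all the states along its
walk. We also have:
\begin{equation}\label{point}
\mbox{if $y,z$ are adjacent and $\delta(y)>C$, exactly one of them points to the other.}
\end{equation}
Indeed, $ay$ and $az$ lie on the same side of the edge $[y,z]$, since otherwise $y\in[ay,az]$ and $\delta(y)\leq C$.

The following proposition is proved in the next section.

\begin{prop}\label{escape}
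Given a lift $a$, a vertex of $T$ and an integer $R\geq C$, one can decide whether $\delta>R$ at every vertex of the
walk from that vertex.
\end{prop}

\begin{lem}\label{convex}
Given an integer $R_0\geq0$, one can compute $B$ such that $\delta\leq B$ at all vertices of $[y,z]$ whenever
$\delta(y),\delta(z)\leq R_0$.
\end{lem}

\demo Put $R=R_0+C$. Up to the action of $F$, there are finitely many pairs consisting of a lift and a vertex with
$\delta\leq R+C+1$, since such a pair is determined by its state. For each pair, use Proposition~\ref{escape} to decide
whether the walk ever reaches a vertex with $\delta\leq R$. If it does, count the steps until it first does so. Let $N$
bound these counts.

Let $w$ be a vertex of $[y,z]$. Then $aw$ is within $C$ of $[ay,az]$, and hence within $R$ of $[y,z]$. So if
$\delta(w)>R$, then $w$ is not the point of $[y,z]$ nearest to $aw$, and $w$ points along $[y,z]$. Consider a maximal
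run of consecutive vertices of $[y,z]$ with $\delta>R$. By (\ref{point}), they all point the same way. The vertices on
either side of the run have $\delta\leq R$. Thus the run is the beginning of one of the walks counted above, and has at
most $N$ vertices. Take $B=R+(C+1)N$. $\Box$

\bigskip

\noindent \emph{Proof of Theorem~\ref{tcp}.} Let $\tilde f$ be the lift with $\tilde fg=(g\phi)\tilde f$ for all $g\in
F$, and put $a=u^{-1}\tilde f$ and $b=v^{-1}\tilde f$. The equation $(g\phi)^{-1}ug=v$ is equivalent to $g^{-1}ag=b$.
Fix a vertex $o$. By (\ref{states}), $u\sim_\phi v$ exactly when $\sigma_a(z)=\sigma_b(o)$ for some vertex $z$.

Compute $B$ from Lemma~\ref{convex}, with $R_0$ the larger of $d(o,ao)$ and $d(o,bo)$. Let $S$ be the number of paths
in $\Gamma$ of length at most $B$. Suppose that $z$ exists, and take it as close to $o$ as possible. If $d(o,z)\geq S$,
then two distinct vertices $w,w'$ of $[o,z]$, in this order, have the same state. By (\ref{states}), some $g$ commuting
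with $a$ takes $w'$ to $w$. Then $gz$ has the same state as $z$ and is closer to $o$, a contradiction. So it is enough
to search the ball of radius $S$ about $o$. $\Box$

\bigskip

\noindent \emph{Proof of Theorem~\ref{fix}.} Take $a=b=\tilde f$ above, so that $\Fix\phi$ consists of the elements
commuting with $a$. Let $g\in\Fix\phi$ with $d(o,go)\geq S$. Since $\delta(go)=\delta(o)$, two of the first $S+1$
vertices of $[o,go]$ have the same state. The element $g'\in\Fix\phi$ taking the later one to the earlier one satisfies
$d(o,g'o)\leq 2S$ and $d(o,g'go)<d(o,go)$. By induction, $\Fix\phi$ is generated by those of its elements that move $o$
by at most $2S$, and these can be listed. $\Box$

\section{The escape problem}

It remains to prove Proposition~\ref{escape}. Consider a filtration
$\emptyset=\Gamma_0\subset\Gamma_1\subset\cdots\subset\Gamma$ by $f$-invariant subgraphs. The \emph{stratum} $H_r$ is
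the closure of $\Gamma_r\setminus\Gamma_{r-1}$. Once $r$ is fixed, we call the edges of $H_r$ \emph{high} and those of
$\Gamma_{r-1}$ \emph{low}.

A pair of oriented edges with the same initial vertex is an \emph{illegal turn} if the two are identified by some
iterate of the map sending $E$ to the first edge of $f(E)$. A \emph{kink} of a path in $\Gamma_r$ is an interior vertex
at which it makes an illegal turn between two high edges. The path is \emph{legal} if it has no kinks. A \emph{link} is
a non-trivial path in $\Gamma_{r-1}$ with both endpoints in $H_r$. We use the same words for the lifts of these objects
to $T$.

\begin{thm}[Bestvina, Handel, {\cite[Theorem 5.12]{BH}}]\label{rtt}
Every outer automorphism of $F$ has a representative $f\colon\Gamma\to\Gamma$ with a filtration in which each stratum
$H_r$ is of one of the following types.
\begin{itemize}
\item[\rm (Z)] $f(H_r)\subseteq\Gamma_{r-1}$.
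\item[\rm (P)] The high edges can be oriented so that $f(E)=E'\beta_E$, where $E\mapsto E'$ permutes these oriented
edges and $\beta_E$ is a possibly trivial path in $\Gamma_{r-1}$.
\item[\rm (E)] The image of each high edge is a legal path that begins and ends with high edges, and $f_\#$ takes links
to links. There are a rational $\lambda>1$ and rational weights $0<\ell(E)\leq1$ on the high edges such that
$\ell(f(E))\geq\lambda\ell(E)$. Here the weight of a path is the sum of the weights of the high edges it crosses.
\end{itemize}
\end{thm}

This statement includes two routine adjustments. In (E), the weights are rational approximations to a Perron--Frobenius
eigenvector. In (P), where the transition matrix is a cyclic permutation, one takes a periodic orbit with one point in
each high edge, subdivides there if necessary, and orients the edges away from these points. This does not affect the
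conditions on the other strata. All the conditions can be checked, because a path with trivial $f_\#$-image has length
at most the constant $D$ in the proof of Lemma~\ref{bcc}. Hence $f$ can be found by enumeration.

The conditions in (E) have the following immediate consequence (compare \cite[Lemma 5.8]{BH}).
\begin{itemize}
\item[(L)] Cut a legal path $\sigma$ into its high edges and its maximal low subpaths. Then $f_\#\sigma$ is the
concatenation, without cancellation, of the $f_\#$-images of the pieces. It is legal, and
$\ell(f_\#\sigma)\geq\lambda\ell(\sigma)$.
\end{itemize}

For a stratum of type (E), put $K=C/(\lambda-1)$. Define a \emph{tile} to be a path in $\Gamma_r$ whose $f_\#$-orbit is
finite and consists of paths that begin and end with high edges.

Let $P$ be a path in $T$. A vertex $y$ of $P$ is an \emph{anchor} of $P$ if, for some $r$, the path $P$ lies over
$\Gamma_r$ and one of the following holds.
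\begin{itemize}
\item[(A1)] $H_r$ has type (P), and $y$ is the initial vertex of a high edge that $P$ crosses in either direction.
\item[(A2)] $H_r$ has type (E), $y$ is an endpoint of a high edge of $P$, and $\ell([y,p])>K$ for every kink $p$ of $P$.
\item[(A3)] $H_r$ has type (E), $P$ is an alternating concatenation of tiles and links, and $y$ is an endpoint of one of
them.
\end{itemize}
If $y$ is an anchor of $P$, a finite computation confirms it. In (A3), we iterate the proposed tiles until they repeat.

\begin{lem}\label{persist}
If $y$ is an anchor of $P$, then $ay$ is an anchor of $a_\#P$, of the same kind. In particular, $ay$ lies on $a_\#P$.
\end{lem}

\demo (A1) For each high edge $e$ of $T$, the path $a(e)$ contains exactly one high edge $e'$, which is its first edge.
The map $e\mapsto e'$ is injective. Indeed, it permutes the $F$-orbits of high edges, it is equivariant with respect to
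an automorphism of $F$, and $F$ acts freely. So if $P$ crosses $e$, then $a(P)$ crosses $e'$ exactly once, and $e'$
survives reduction.

(A2) Let $[y_1,y_2]$ be the maximal legal subpath of $P$ containing $y$. By (L), the path $[ay_1,ay_2]$ is legal, and
$ay$ is an endpoint of one of its high edges. If $y_j$ is an end of $P$, then $ay_j$ is an end of $a_\#P$. Otherwise
$y_j$ is a kink, so $\ell([ay,ay_j])>\lambda K=K+C$, while $ay_j$ is within $C$ of $a_\#P$. Weight never exceeds
length. Hence $ay$ lies on $a_\#P$, and on each side of $ay$ the legal path $[ay_1,ay_2]$ stays in $a_\#P$ either up to
an end of $a_\#P$ or for weight greater than $K$.

(A3) Tiles go to tiles and links go to links. At each junction a high edge meets a low edge, so nothing cancels. $\Box$

\begin{lem}\label{exist}
Let $W=(w_0,w_1,\ldots)$ be an infinite walk with $\delta(w_i)>C$ for all $i$ and $\delta(w_i)\to\infty$. Then there
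are vertices $y$, arbitrarily far along $W$, such that $y,ay,a^2y,\ldots$ lie on $W$ in this order and $ay$ is an
anchor of $[y,a^2y]$.
\end{lem}

\demo By (\ref{point}), $W$ is a geodesic ray. After discarding an initial segment, we may assume that it lies over
$\Gamma_r$ and has infinitely many high edges. The path $[w_0,aw_i]$ passes through $w_{i+1}$. So the paths
$[aw_0,aw_i]$ converge to a ray $W'$ that eventually coincides with $W$, and each $aw_i$ is within $C$ of $W'$. In
particular $W'$ has high edges, so $H_r$ is not of type (Z). Note also that, for $y$ far along $W$, the point of $W'$
nearest to $ay$ lies on $W$, strictly beyond $y$.

\medskip

\emph{Case 1: $H_r$ has type (P), or it has type (E) and the legal subpaths of $W$ have unbounded weight.} Conditions
(A1) and (A2) make sense for rays, and $W$ has anchors $y$ of one of these kinds arbitrarily far out. Applying
Lemma~\ref{persist} to $[w_0,w_i]$ for large $i$ shows that $ay$ is an anchor of $W'$. If $y$ is far enough out, $ay$
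is therefore an anchor of $W$ beyond $y$, and we can repeat the argument. Finally, $ay$ is an interior vertex of the
subpath $[y,a^2y]$, so it is an anchor of that subpath.

\medskip

\emph{Case 2: $H_r$ has type (E) and the legal subpaths of $W$ have bounded weight.} Then $W$ has infinitely many kinks
$p_0,p_1,\ldots$, and we restart it at $p_0$. The segments $s_i=[p_i,p_{i+1}]$ are legal, begin and end with high
edges, and contain boundedly many high edges. We claim that there is $j\geq1$ such that, for all large $i$,
\begin{equation}\label{shift}
\mbox{$s_{i+j}$ is obtained from $a_\#s_i$ by removing at most $C$ edges at each end.}
\end{equation}

Let $\pi_i$ be the point of $W'$ nearest to $ap_i$, and let $q_i$ be whichever of $\pi_0,\ldots,\pi_i$ is furthest
along $W'$. If $q_{i+1}\neq q_i$, then $[q_i,q_{i+1}]\subseteq[\pi_i,\pi_{i+1}]\subseteq a_\#s_i$, which is legal. So
every kink of $W'$ is one of the $q_i$. On the other hand, $q_i$ is beyond $p_i$ for large $i$, so the number of kinks
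of $W'$ in $[q_0,q_i]$ is at least $i$ minus a constant. Hence, for all but finitely many $i$, the point $q_i$ is a
kink different from $q_{i-1}$. For large $i$ it follows that $\pi_i=q_i=p_{i+j}$, with $j\geq1$ independent of $i$.
Since $d(ap_i,\pi_i)\leq C$, this proves (\ref{shift}). From now on we disregard the finitely many segments that come
before (\ref{shift}) takes effect.

By a \emph{link of $W$} we mean a maximal low subpath of some $s_i$. By (L), the maximal low subpaths of $a_\#s_i$ are
the $a_\#$-images of the links of $s_i$, together with the maximal low subpaths of the images of its high edges. By
(\ref{shift}), these include all the links of $s_{i+j}$, and each of the others lies in a removed end. Call a link
$\beta$ of $W$ \emph{permanent} if every $a^k_\#\beta$, $k\geq 0$, is a link of $W$. If $\beta$ is not permanent, then
some $a^k_\#\beta$ has length at most $C$.

The non-permanent links have bounded length. Indeed, every link of $W$ projects into the $f_\#$-orbit of one of
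finitely many paths: the links of the first $j$ segments, and the maximal low subpaths of the images of high edges. If
such an orbit is infinite, its terms are distinct. Then only finitely many terms have length at most $C$, and only
finitely many precede one of those.

If there were no permanent links, the $s_i$ would therefore have bounded length. So $\delta(p_i)\leq d(p_i,p_{i+j})+C$
would be bounded, contrary to hypothesis. Thus some segment contains a permanent link, and so does every $j$-th segment
after it.

Now $a_\#$ sends the permanent links of $s_i$ injectively, and in order, to permanent links of $s_{i+j}$. Their number
is bounded, so this map is a bijection for large $i$. Hence, far along $W$, the map $a_\#$ takes consecutive permanent
links to consecutive permanent links, and takes each gap between them to a later gap. The gaps begin and end with high
edges. They have bounded length, because each meets boundedly many segments and contains only non-permanent links. So
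the gaps far along $W$ are tiles. Any endpoint $y$ of a permanent link far along $W$ now has the required properties,
by (A3). $\Box$

\bigskip

\noindent \emph{Proof of Proposition~\ref{escape}.} Put $R'=R+(C+1)(R+C)$, and run two processes in parallel. The first
follows the walk. It answers no if it meets a vertex with $\delta\leq R$, and yes if a state repeats before that
happens. Both answers are correct, since a state determines all later states.

The second process examines all the vertices $y$ that the first has passed, and answers yes if it confirms for one of
them that
\begin{itemize}
\item[(i)] $ay$ is an anchor of $[y,a^2y]$, and
\item[(ii)] $\delta(a^ky)>R'$ for all $k\geq0$.
\end{itemize}
Condition (i) can be confirmed whenever it holds. Condition (ii) is decidable by Lemma~\ref{paths}, because
$\sigma_a(a^ky)=f^k_\#\sigma_a(y)$ and $\Gamma$ has finitely many paths of length at most $R'$.

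We check that this answer is correct. By (i) and Lemma~\ref{persist}, $a^{k+1}y$ lies on $[a^ky,a^{k+2}y]$ for all $k$.
By (ii), consecutive points $a^ky$ are distinct, so they lie in order along a geodesic ray. Let $w$ be a vertex of
$[a^ky,a^{k+1}y]$. Then $aw$ is within $C$ of some $w'\in[a^{k+1}y,a^{k+2}y]$. Hence
$d(w,a^{k+1}y)\leq d(w,w')\leq\delta(w)+C$, and
$$
R'<\delta(a^{k+1}y)\leq\delta(w)+(C+1)(\delta(w)+C).
$$
This forces $\delta(w)>R\geq C$. In particular $w\notin[aw,w']$, so $w$ points towards $w'$, that is, forward along the
ray. Therefore the ray is the walk from $y$, and $\delta>R$ all along it.

Finally, suppose that the first process never stops. Then the states along the walk are distinct, so $\delta$ tends to
infinity. Lemma~\ref{exist} gives a vertex $y$ satisfying (i), and (ii) also holds if $y$ is far enough out. So the
second process stops. $\Box$

\end{document}
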